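\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{$\square$\bigskip}
\newcommand{\again}[2]{\medskip\noindent\textbf{Theorem \ref{#1}} \emph{#2}\medskip}
\begin{document}

\title{Benjamini-Schramm convergence and the test functions for chromatic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert and Hubai proved that chromatic measures converge against holomorphic
test functions along every Benjamini-Schramm convergent sequence of bounded
degree graphs. We find all continuous test functions with this property. They
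are the functions $f$ for which $f(z)+f(\overline z)$ is harmonic off the
negative real axis. In particular, all fractional moments of the chromatic
roots converge.

For a fixed degree bound $d$, harmonicity is only needed in the slit disc of
radius $4.25d$, and this radius is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and let $\ch_G$ be its chromatic polynomial.
The \emph{chromatic measure} $\mu_G$ puts mass $1/|V(G)|$ on each root of
$\ch_G$, counted with multiplicity. It is invariant under conjugation and gives
no mass to $(-\infty,0)$. Sokal \cite{sokal} showed that the roots are bounded
linearly in the maximal degree $d$. By a theorem of Bencs and Regts \cite{br},
they lie in the closure of the disc
\[
D=B(0,4.25d).
\]

A graph sequence $(G_n)$ is \emph{Benjamini-Schramm convergent} \cite{bs} if,
for each $R$, the $R$-ball around a uniform random vertex of $G_n$ converges in
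distribution. Call a continuous function $f$ \emph{$d$-local} if
$\int f\,d\mu_{G_n}$ converges for all such sequences with degrees at most $d$.
Call it \emph{local} if it is $d$-local for every $d$.

The main theorem of Ab\'ert and Hubai \cite{ah} says that a function is
$d$-local if it is holomorphic near a closed disc that contains all the roots.
By comparing paths with cycles, they also showed that some continuous functions
are not local. Csikv\'ari and Frenkel \cite{cf} extended the theorem to other
graph polynomials, and better bounds on the roots have made the disc smaller.
We determine the class of local functions.

\begin{theorem}\label{main}
A continuous function $f:\mathbb C\to\mathbb C$ is local if and only if
$f(z)+f(\overline z)$ is harmonic on $\mathbb C\setminus(-\infty,0]$.
\end{theorem}

So the test function may be singular along the negative axis, but nowhere else.
Both directions have a version for a fixed degree bound. We use the principal
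branch of $z^\alpha$, with $0^\alpha=0$.

\begin{theorem}\label{slit}
Let $(G_n)$ be Benjamini-Schramm convergent with degrees at most $d$. Then
$\int z^\alpha\,d\mu_{G_n}$ converges whenever $\Re\alpha>0$. If $f$ is
continuous on $\overline D$ and $f(z)+f(\overline z)$ is harmonic on
$D\setminus(-\infty,0]$, then $\int f\,d\mu_{G_n}$ converges.
\end{theorem}

\begin{theorem}\label{sharp}
Let $d\ge8$ and let $f:\mathbb C\to\mathbb C$ be continuous and $d$-local. Then
$f(z)+f(\overline z)$ is harmonic on
$\{z:|z|<\lfloor d/6\rfloor,\ |z-1|>1\}\setminus(-\infty,0]$.
\end{theorem}

We derive Theorem \ref{slit} from the convergence of the free energy on the
negative axis. For this, and for the moments of order less than one, no degree
bound is needed.

\begin{theorem}\label{negative}
Let $(G_n)$ be Benjamini-Schramm convergent, and assume that the degree of a
uniform random vertex of $G_n$ is uniformly integrable. Then
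$\ln|\ch_{G_n}(-s)|/|V(G_n)|$ converges for all $s>0$, and
$\int z^\alpha\,d\mu_{G_n}$ converges for all $0<\alpha<1$.
\end{theorem}

Bencs and Csikv\'ari \cite{bc} computed this free energy for regular graphs of
large girth. Bencs, Borb\'enyi and Csikv\'ari \cite{bbc} proved convergence for
the number of spanning forests along all convergent sequences of bounded degree,
and for the number $|\ch_G(-1)|$ of acyclic orientations along locally tree-like
ones. We borrow their external field, which is proportional to the size of a
component. The rest of our proof combines log-concavity, in the spirit of
\cite{bh} and of the trickle-down method \cite{akv}, with a localization process
\cite{ce} that ends by shattering the graph, as in \cite{clv}.

For the converse we develop the example of paths and cycles. Closing up long
chains of subgraphs does not change the local limit, but it adds a piecewise
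harmonic function to the free energy. We show that combinations of these
functions approximate every bump function at a given non-real point. The
subgraphs are handled by the series and parallel calculus of Sokal \cite{dense}.
The use of a repelling fixed point to produce a dense set of values is familiar
from work on chromatic roots such as \cite{bhr}.

For a fixed $d$ our description is not complete. Theorems \ref{slit} and
\ref{sharp} leave a gap between the radii $d/6$ and $4.25d$, and they leave open
the disc $|z-1|\le1$.

\begin{problem}
Which continuous functions are $d$-local for a given $d\ge3$?
\end{problem}

The graphs that we construct are far from trees. We do not answer the question
in \cite{ah} about weak convergence for regular graphs of large girth.

\section{Preliminaries}

In a \emph{weighted graph} $H$, each edge $e$ has a weight $w_e\in[0,1]$ and
each vertex $a$ has a positive integer size $|a|$. The size $|B|$ of a vertex set
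is the sum of the sizes in it. When we contract an edge, we add the sizes of its
ends, and we replace two parallel edges of weights $w',w''$ by one edge of weight
$1-(1-w')(1-w'')$. For a nonempty $B\subseteq V(H)$ let
\[
T_B=T_B^H=\sum_A(-1)^{\mathrm{cyc}(A)}\prod_{e\in A}w_e,
\]
where $A$ runs over the connected spanning subgraphs of $H[B]$ and
$\mathrm{cyc}(A)$ is the cyclomatic number. By a \emph{partition} we mean a
partition of $V(H)$ into connected sets, called \emph{blocks}. For $s>0$ and
$h\ge0$ put
\[
\omega(B)=s+h|B|,\qquad Z_H=\sum_\pi\prod_{B\in\pi}\omega(B)T_B.
\]
If $h=0$ and all weights are $1$, then $Z_H=|\ch_H(-s)|$, by the subgraph
expansion of the chromatic polynomial. For an edge $e$ inside $B$ we have
\begin{equation}\label{dc}
T_B^H=T_B^{H\setminus e}+w_eT_{B/e}^{H/e},\qquad
Z_H=Z_{H\setminus e}+w_eZ_{H/e}.
\end{equation}

Order the edges. An edge outside a spanning tree $F$ of $H[B]$ is \emph{active}
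if it is the smallest edge of the cycle that it closes in $F$. Grouping the
subgraphs $A$ by their maximal spanning tree gives Tutte's expansion
\begin{equation}\label{tree}
T_B=\sum_F\prod_{e\in F}w_e\prod_{e\text{ active}}(1-w_e).
\end{equation}
So $T_B\ge0$, and by (\ref{dc}) it is increasing in every weight. We write
$\PP_H$ for the law on partitions that is proportional to the terms of $Z_H$.
We also have
\begin{equation}\label{lip}
Z_{H\setminus e}\le Z_H\le(1+w_e/s)Z_{H\setminus e}.
\end{equation}
For the upper bound, make $e$ the smallest edge and expand $Z_H$ over forests.
Adding $e$ to a forest changes no activity, and it multiplies the term by
$w_e\,\omega(B\cup B')/(\omega(B)\omega(B'))\le w_e/s$.

\begin{lemma}\label{concave}
The function $\ln Z_H$ is concave in the variables
$\lambda_e=-\ln(1-w_e)\ge0$.
\end{lemma}

\pf We use induction on the number of vertices. Let $M$ be the Hessian of
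$\ln Z_H$.

First let $\lambda=0$. Write $\omega_a=\omega(\{a\})$, $h_a=h|a|$ and
$\gamma_{ab}=(s+h_a+h_b)/(\omega_a\omega_b)$. Expand $Z_H$ to second order. The
diagonal entry of $M$ at $ab$ is $-\gamma_{ab}-\gamma_{ab}^2$. The entry at two
adjacent edges $ab,bc$ is $-h_ah_c/(\omega_a\omega_c\omega_b^2)$, and the other
entries vanish. Hence
\[
-\xi^{\mathsf T}M\xi=\sum_b\Big(\sum_{a\sim b}
\frac{h_a\xi_{ab}}{\omega_a\omega_b}\Big)^2
+\sum_{ab}\Big(\gamma_{ab}+\gamma_{ab}^2
-\frac{h_a^2+h_b^2}{\omega_a^2\omega_b^2}\Big)\xi_{ab}^2\ge0.
\]

Now let $\partial_e=\partial/\partial\lambda_e$ and $g_e=\partial_e\ln Z_H>0$. By
(\ref{dc}), $\partial_eZ_H=e^{-\lambda_e}Z_{H/e}$. The variables of $H/e$ are sums
of variables of $H$, so $\ln Z_H+\ln g_e$ is concave by induction. If $M_e$ is
the $e$-th column of $M$, this says that
\[
\partial_eM\preceq-g_eM+M_eM_e^{\mathsf T}/g_e.
\]
Fix $\lambda$ and let $m(t)$ be the top eigenvalue of $M(t\lambda)$ for
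$0\le t\le1$. Testing the inequality on a top eigenvector gives $m'\le C|m|$
almost everywhere, for some $C$. Since $m(0)\le0$, we get $m(1)\le0$. \eop

From here to the end of Section \ref{sampling} we fix $d$, $s>0$, $h>0$ and
$0<w<1$. The positive constants $c,C$ depend only on these and may change from
line to line. The graph $G$ has $n$ vertices of size $1$, degrees at most $d$,
and all weights equal to $w$. For $U\subseteq V(G)$, let $\PP_U^L$ be
$\PP_{G[U]}$ conditioned on all blocks having size at most $L$.

\begin{lemma}\label{tail}
For all $U$, $L$ and $x\in U$, the block $B$ of $x$ under $\PP_U^L$ satisfies
$\EE e^{c|B|}\le C$.
\end{lemma}

\pf Let $Z(U)$ be the total weight of the partitions of $G[U]$ with blocks of
size at most $L$. Summing over the possible blocks $B$, put
\[
\Psi(\theta)=\max_{U,x}\sum_{B\ni x}|B|e^{\theta|B|}T_B
\frac{Z(U\setminus B)}{Z(U)}.
\]
As $h|B|\le\omega(B)\le(s+h)|B|$, we have $\Psi(0)\le1/h$ and
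$\EE e^{\theta|B|}\le(s+h)\Psi(\theta)$.

There is a nondecreasing function $\varphi(k)\to\infty$ such that in each tree
with $k$ vertices and degrees at most $d$, the distances from any vertex add up
to at least $k\varphi(k)$. The sum of the distances from $x$ is also the sum,
over the edges, of the size of the part that the edge cuts off from $x$. Cutting
an edge does not decrease the term of a tree in (\ref{tree}). Therefore
\[
|B|\varphi(|B|)T_B\le\sum|B_2|T_{B_1}T_{B_2},
\]
where we sum over the splittings $B=B_1\sqcup B_2$ with $x\in B_1$ and over the
edges between $B_1$ and $B_2$. Multiply by
$e^{\theta|B|}Z(U\setminus B)/Z(U)$, and sum first over $B_2$, then over the at
most $d|B_1|$ edges, and then over $B_1$. The result is at most
$d\Psi(\theta)^2$. So for every $k$,
\[
\Psi(\theta)\le e^{\theta k}/h+d\Psi(\theta)^2/\varphi(k).
\]
Choose $k$ with $\varphi(k)>16d/h$. Then $\Psi(\theta)\ne4/h$ for
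$0\le\theta\le1/k$. By continuity, $\Psi(1/k)<4/h$. \eop

\section{Sampling the partitions locally}\label{sampling}

In this section we show that a local algorithm can approximate $\PP_G$ in
relative entropy. We write $\DD(\cdot\|\cdot)$ for relative entropy, and
$\kl(a\|b)$ for that of two coins with biases $a$ and $b$. Let $M_K(\pi)$ be the
total size of the blocks of $\pi$ that are larger than $K$.

By Lemma \ref{tail} we can fix constants $k_0\ge1$ and $t_0$ such that the block
in that lemma always satisfies
\begin{equation}\label{sub}
d\,\EE\big[|B|\,(e^{-t_0}+\mathbf 1_{|B|>k_0/d})\big]\le1/2.
\end{equation}

Let $H$ be a minor of $G$, obtained by deleting and contracting edges. An edge
$f=ab$ of $H$ represents some number $k$ of edges of $G$, and
$w_f=1-(1-w)^k$. We call $f$ \emph{light} if $k\le k_0$. Put
$m_f=\min(|a|,|b|)$, so that $k\le dm_f$. For a partition $\pi$ of $H$ let
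\[
x_f(\pi)=w_fT_{B/f}/T_B\in[0,1]
\]
if $f$ lies inside a block $B$, and let $x_f(\pi)=0$ otherwise. Its mean under
$\PP_H$ is $p_f=w_fZ_{H/f}/Z_H$. We claim that
\begin{equation}\label{basic}
e^{-Cm_f}\le p_f\le\frac1{1+s},\qquad
\sum_{f\subseteq B}x_fm_f\le|B|\quad(B\in\pi).
\end{equation}
The upper bound on $p_f$ follows from (\ref{lip}). If $a$ is the smaller end of
$f$, then $Z_{H/f}\ge Z_{H-a}$ by monotonicity, and
$Z_H\le(1+1/s)^{d|a|}\omega_aZ_{H-a}$ by (\ref{lip}). This gives the lower bound.
Next, $x_f=w_f\,\partial\ln T_B/\partial w_f$ is at most the probability that
$f\in F$, where $F$ is chosen according to the terms of (\ref{tree}). Root $F$
and charge each edge to its end farther from the root. This shows that
$\sum_{f\in F}m_f\le|B|$, which proves (\ref{basic}).

\begin{lemma}\label{static}
Let $\sigma$ be any law on the partitions of a minor $H$, and let
$\hat p_f=\EE_\sigma x_f$. Then for all $K\ge1$,
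\[
\sum_{f\ \mathrm{light}}\kl(\hat p_f\|p_f)\le
CK\,\DD(\sigma\|\PP_H)+C\,\EE_\sigma M_K.
\]
\end{lemma}

\pf Put $\theta_f=\ln(\hat p_f/p_f)$ if $\hat p_f>p_f$, and
$\theta_f=\hat p_f/p_f-1$ otherwise. Let $J_f=(\hat p_f-p_f)\theta_f\ge0$. From
(\ref{basic}) and the inequality $\theta\le(1+\theta)(1-e^{-\theta})$ for
$\theta\ge0$, we get
\begin{equation}\label{J}
|\theta_f|\le Cm_f,\qquad\kl(\hat p_f\|p_f)\le CJ_f,\qquad
\max(\hat p_f,p_f)\theta_f^2\le Cm_fJ_f.
\end{equation}
So it is enough to bound $\sum J_f$.

Consider the edges with $m_f>K$. There are at most $d\,\EE_\sigma M_K$ of them,
and $J_f\le C\hat p_fm_f+1$. By (\ref{basic}) they contribute at most
$C\,\EE_\sigma M_K$.

Split the other light edges into two classes by the sign of $\theta_f$, and take
one class. For a small constant $\varepsilon$, let
$\delta_f=\varepsilon\theta_f/K$ on this class and $\delta_f=0$ elsewhere. Then
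$|\delta_f|\le C\varepsilon$. We mark by a prime the quantities that belong to
the weights $w_f(1+\delta_f)$. For light edges $1-w_f\ge c$, so the tangent plane
bound from Lemma \ref{concave} gives
\begin{equation}\label{upper}
\ln(Z_H'/Z_H)\le\sum_fp_f(\delta_f+C\delta_f^2).
\end{equation}

Let $\Sigma_B=\sum_{f\subseteq B}x_f\delta_f$. The derivatives
$\partial T_B/\partial w_f=T_{B/f}$ are increasing in the weights, and all
$\delta_f$ have the same sign. Hence $T_B'\ge T_B(1+\Sigma_B)$. By (\ref{basic}),
$|\Sigma_B|\le C\varepsilon|B|/K$. If $|B|\le K$, then $|\Sigma_B|\le1/2$, and the
Cauchy-Schwarz inequality gives
\[
\ln(T_B'/T_B)\ge\Sigma_B-\Sigma_B^2\ge
\Sigma_B-K\sum_{f\subseteq B}x_f\delta_f^2/m_f.
\]
If $|B|>K$, then $\ln(T_B'/T_B)\ge\Sigma_B-C|B|/K$. Indeed, for the positive
class $T_B'\ge T_B$. For the negative class $\delta_f\ge-\varepsilon/K$, so
$T_B'\ge(1-\varepsilon/K)^{|B|}T_B$ by (\ref{tree}).

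The variational principle for entropy says that
\[
\EE_\sigma\sum_{B\in\pi}\ln(T_B'/T_B)\le\DD(\sigma\|\PP_H)+\ln(Z_H'/Z_H).
\]
We insert these bounds and (\ref{upper}), multiply by $K$, and use $m_f\le K$.
With sums over our class, we obtain
\[
\varepsilon\sum J_f-C\varepsilon^2\sum(\hat p_f+p_f)\theta_f^2/m_f
\le K\,\DD(\sigma\|\PP_H)+C\,\EE_\sigma M_K.
\]
By (\ref{J}), the left side is at least $\frac\varepsilon2\sum J_f$ when
$\varepsilon$ is small. \eop

\noindent\textbf{The local algorithm.} Fix positive integers $L$ and $N$. We run
a Markov chain on the partitions of $G$ with blocks of size at most $L$. The
\emph{update} $R_x$ at a vertex $x$ takes the union $U$ of the blocks that are
contained in the $2L$-ball around $x$, and resamples the partition of $U$ from
$\PP_U^L$. Start from singletons, update each vertex at rate $1$, and stop at a
uniform random time in $[0,N]$. Let $\nu$ be the law of the result.

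\begin{lemma}\label{entropy}
For each $\varepsilon>0$ there are $L$ and $N$ such that every $G$ satisfies
$\DD(\nu\|\PP_G)\le\varepsilon n$ and
$\EE_\nu M_K\le(Ce^{-cK}+\varepsilon)n$ for all $K$.
\end{lemma}

\pf The update $R_x$ resamples $\PP_{V(G)}^L$ conditionally on the blocks that
are not contained in the ball. So it lowers the relative entropy of a law
$\sigma$ with respect to $\PP_{V(G)}^L$ by exactly $\DD(\sigma\|\sigma R_x)$. At
the start this relative entropy is at most $Cn$, by (\ref{lip}). By convexity, it
then decreases at rate at least $\sum_x\DD(\sigma\|\sigma R_x)$, where $\sigma$
is the current law. Averaging over time, and using convexity again and Pinsker's
inequality, we get
\begin{equation}\label{gibbs}
\sum_x\DD(\nu\|\nu R_x)\le Cn/N,\qquad
\sum_x\|\nu-\nu R_x\|_{\mathrm{TV}}\le Cn/\sqrt N.
\end{equation}
Under $\nu R_x$, Lemma \ref{tail} applies to the block of $x$. Hence
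\begin{equation}\label{mass}
\EE_\nu M_K\le C(e^{-cK}+N^{-1/2})n.
\end{equation}

We now reveal a random partition $\pi$ step by step. Give each edge of $G$ an
independent exponential clock of rate $1$, which rings once. Start with
$H_0=G$. Suppose that the clock of $e$ rings and that $e$ is represented by a
light edge $f$ of the current minor. Then we contract $f$ with probability
$x_f(\pi)$ and delete it otherwise. At other rings we do nothing. Let $H_t$ be
the minor at time $t$ and let $\mathcal F_t$ be the history of rings and
outcomes. By (\ref{dc}) and Bayes' rule, if $\pi$ has law $\PP_G$, then its law
given $\mathcal F_t$ is $\PP_{H_t}$.

Let $\pi$ have law $\nu$ instead, let $\nu_t$ be its law given $\mathcal F_t$,
and put
\[
S(t)=\EE\,\DD(\nu_t\|\PP_{H_t}).
\]
By the chain rule, deciding the edge $f$ lowers the expected relative entropy by
$\kl(\EE_{\nu_t}x_f\|p_f)$. Each light edge is decided at rate at most $k_0$. So
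Lemma \ref{static} gives
\begin{equation}\label{ode}
0\le-S'(t)\le CK\,S(t)+C\,\EE_\nu M_K\qquad(K\ge1).
\end{equation}

Let $Q(x)\subseteq V(G)$ be the set of vertices that make up the component of $x$
in $H_{t_0}$.

\noindent\textbf{Claim 1.} We have
$\sum_x\PP(|Q(x)|>L)\le C(L^{-1}+N^{-1/2})n$.

Call an edge of $G$ silent if its clock has not rung by time $t_0$. An edge that
is still represented in $H_{t_0}$ is silent, or else both of its ends lie in
blocks larger than $k_0/d$. Explore as follows. Reveal the block of $x$. From
each revealed block $B$, follow the silent edges to unrevealed vertices, or all
such edges if $|B|>k_0/d$, and reveal the blocks reached. Stop if the total size
exceeds $L$. If it never does, the explored set contains $Q(x)$.

By (\ref{gibbs}) we may draw $\pi$ from $\nu R_x$. Condition on the resampled set
$U$. It contains every vertex within distance $L$ of $x$, so the exploration
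stays in $U$. Given the past, each new block is distributed as in Lemma
\ref{tail}, and the clocks that we examine are fresh. By (\ref{sub}), we reveal at
most $2$ blocks in expectation, and their expected total size is at most $C$.
Markov's inequality proves the claim.

\noindent\textbf{Claim 2.} We have $S(t_0)\le C(L^{-1}+N^{-1/2})n$.

The law $\PP_{H_{t_0}}$ is a product of laws $\PP_Q$ over the components $Q$. By
the chain rule and convexity, $S(t_0)$ is at most the expected sum over $Q$ of
\[
\DD\big(\text{law of $\pi|_Q$ given $\mathcal F_{t_0}$ and $\pi$ outside $Q$}
\ \big\|\ \PP_Q\big).
\]
Each such term is at most $C|Q|$. Indeed, by (\ref{lip}) and the monotonicity of
$T_B$, every partition has $\PP_Q$-probability at least $e^{-C|Q|}$. So Claim 1
takes care of the components larger than $L$.

Next suppose that $|Q(x)|\le L$. Then the density of $\nu R_x$ with respect to
$\PP_G$ does not depend on $\pi|_{Q(x)}$. So if $\pi$ were drawn from $\nu R_x$,
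the conditional law above would be exactly $\PP_{Q(x)}$. The two joint laws of
$(\pi,\mathcal F_{t_0})$, for $\nu$ and for $\nu R_x$, have relative entropy
$\DD(\nu\|\nu R_x)$. By the chain rule, this bounds the expectation of the term
of $Q(x)$ on the event $|Q(x)|\le L$. Summing over $x$ and using (\ref{gibbs})
proves the claim.

Let $\eta=C(L^{-1}+N^{-1/2})$ be the constant in Claim 2, and let
$y(t)=S(t)/n+\eta$. By (\ref{mass}) and (\ref{ode}), $-y'\le C(Ky+e^{-cK})$ for all
$K\ge1$. While $y\le1/2$, we take $K$ to be a large multiple of $\ln(1/y)$ and get
\[
-y'\le Cy\ln(1/y).
\]
We integrate this backwards from $y(t_0)\le2\eta$. For small $\eta$ it gives
$y(0)\le(2\eta)^{\exp(-Ct_0)}$. Since $S(0)=\DD(\nu\|\PP_G)$, the lemma follows by
taking $L$ and $N$ large. \eop

\section{Convergence of fractional moments}

We can now prove the two convergence theorems, which we repeat here.

\again{negative}{Let $(G_n)$ be Benjamini-Schramm convergent, and assume that the
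degree of a uniform random vertex of $G_n$ is uniformly integrable. Then
$\ln|\ch_{G_n}(-s)|/|V(G_n)|$ converges for all $s>0$, and
$\int z^\alpha\,d\mu_{G_n}$ converges for all $0<\alpha<1$.}

\pf First assume that the degrees are at most $d$, and fix $h>0$ and $0<w<1$.
Apply Lemma \ref{static} with $H=G$ and $\sigma=\nu$. All edges are light, and
$\kl(a\|b)\ge2(a-b)^2$. By Lemma \ref{entropy},
\[
\sum_f(\hat p_f-p_f)^2\le C(K\varepsilon+e^{-cK})|V(G)|.
\]
Choose $K$ large and then $\varepsilon$ small. We see that
\[
\frac{w\,\partial_w\ln Z_G}{|V(G)|}=\frac1{|V(G)|}\sum_fp_f
\quad\text{is approximated by}\quad
\frac1{|V(G)|}\sum_f\EE_\nu x_f
\]
to any given accuracy, uniformly in $G$.

For fixed $L$ and $N$, the second quantity converges along $(G_n)$. Indeed, the
updates have bounded range and run for a bounded time. So the probability that a
chain of successive overlapping updates reaches an edge from distance $R$ tends
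to $0$ as $R\to\infty$, uniformly in $G$. Thus $\EE_\nu x_f$ is uniformly
approximated by a function of the $R$-ball around $f$.

It follows that $\partial_w\ln Z_{G_n}/|V(G_n)|$ converges for each $0<w<1$. By
(\ref{lip}) it lies in $[0,d/s]$. Integrating over $w$, we find that
$\ln Z_{G_n}/|V(G_n)|$ converges at $w=1$. As
$s\le\omega(B)\le se^{h|B|/s}$, this quantity differs from
$\ln|\ch_{G_n}(-s)|/|V(G_n)|$ by at most $h/s$. Now let $h\to0$.

For unbounded degrees, delete all edges at the vertices of degree more than $d$.
The new sequence is convergent. By uniform integrability, we delete at most
$\varepsilon|V(G_n)|$ edges if $d$ is large. By (\ref{lip}), each deletion changes
$\ln|\ch(-s)|$ by at most $\ln(1+1/s)$. This proves the first assertion.

For $0<\alpha<1$ and $z\notin(-\infty,0)$ we have
\[
z^\alpha=\frac{\alpha\sin\pi\alpha}{\pi}\int_0^\infty\ln(1+z/s)\,s^{\alpha-1}ds.
\]
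Averaging over the roots gives
\[
\int z^\alpha\,d\mu_G=\frac{\alpha\sin\pi\alpha}{\pi}\int_0^\infty
\Big(\frac{\ln|\ch_G(-s)|}{|V(G)|}-\ln s\Big)s^{\alpha-1}ds.
\]
By (\ref{lip}), the expression in parentheses lies between $0$ and
$\frac{|E(G)|}{|V(G)|}\ln(1+1/s)$. So dominated convergence applies. \eop

\again{slit}{Let $(G_n)$ be Benjamini-Schramm convergent with degrees at most
$d$. Then $\int z^\alpha\,d\mu_{G_n}$ converges whenever $\Re\alpha>0$. If $f$ is
continuous on $\overline D$ and $f(z)+f(\overline z)$ is harmonic on
$D\setminus(-\infty,0]$, then $\int f\,d\mu_{G_n}$ converges.}

\pf The functions $\alpha\mapsto\int z^\alpha\,d\mu_{G_n}$ are holomorphic and
locally uniformly bounded for $\Re\alpha>0$. They converge on $(0,1)$, so by
Vitali's theorem they converge on the whole half-plane.

Since $\mu_G$ is invariant under conjugation, we may assume that
$f(z)=f(\overline z)$. Then $f(\zeta^2)$ is continuous on the closed half-disc
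$\{\Re\zeta\ge0,\ \zeta^2\in\overline D\}$ and harmonic inside it. By a small
dilation about an interior point and Runge's theorem, it is a uniform limit of
linear combinations of the powers $\zeta^k$ and their conjugates. The integral of
$\zeta^k=z^{k/2}$ converges for every $k\ge0$, and hence so does that of $f$. \eop

\section{Graphs made of long chains}

Here we prove Theorem \ref{sharp} and finish the proof of Theorem \ref{main}.
Throughout, $d\ge8$ and $f:\mathbb C\to\mathbb C$ is continuous and $d$-local.
Without loss of generality $f$ is real and $f(z)=f(\overline z)$. If the
distributional Laplacian of a function $v$ is a finite signed measure of compact
support, we put
\[
\Lambda(v)=\int f\,d(\Delta v).
\]

A \emph{gadget} is a graph $H$ with two distinguished vertices, its terminals. It
is a \emph{$d$-gadget} if its degrees are at most $d$ and those of its terminals
are at most $d/2$. There is a rational function $\tau_H$, vanishing at infinity,
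such that for large integers $q$ the number of proper colorings that give the
terminals the colors $i$ and $j$ is
\[
q^{-2}\ch_H(q)\big(1+\tau_H(q)(q\delta_{ij}-1)\big).
\]
Joining gadgets in series multiplies these functions. For a single edge we get
$\tau=1/(1-q)$. Let $E_j$ be $K_{j+2}$ without the edge between the terminals.
Direct counting gives
\[
\tau_{E_j}=\frac{j}{(q-1)(q-j)}=\frac{\tau}{1-q/j}.
\]
Let $\mathcal C$ be the set of functions $\ln|\tau_H|$, where $H$ is a $d$-gadget
with $\tau_H\not\equiv0$. This set is closed under addition. We write
$x^+=\max(x,0)$.

\begin{lemma}\label{tent}
If $r\ge0$ and $a_0,\dots,a_r\in\mathcal C$, then
$\Lambda\big(\min(a_0,-a_1,\dots,-a_r)^+\big)=0$.
\end{lemma}

\pf Take $b_i=\ln|\tau_{H_i}|\in\mathcal C$ for $1\le i\le k$. Let the $i$-th
chain consist of $2N$ copies of $H_i$ in series, and let $X_N$ be the disjoint
union of the $k$ chains. To get $Y_N$, join the left end of each chain to the
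left end of the next by a path of length $2$, and do the same on the right. The
sequence $X_1,Y_1,X_2,Y_2,\dots$ is Benjamini-Schramm convergent with degrees at
most $d$. We have
\[
\frac{\ch_{Y_N}}{\ch_{X_N}}=A\sum_{I\subseteq\{1,\dots,k\}}C_I
\prod_{i\in I}\tau_{H_i}^{2N},\qquad
C_I=\EE\prod_{i\in I}(q\delta_{\sigma_i\sigma_i'}-1).
\]
Here $A\not\equiv0$ and the $C_I$ are rational functions that do not depend on
$N$. The $\sigma_i$ and $\sigma_i'$ are the colors of the ends of the chains, in
independent uniform proper colorings of the two added paths.

Expanding in the characters of $\mathbb Z/q\mathbb Z$ gives
$C_I=\sum|\EE\prod_{i\in I}\chi_i(\sigma_i)|^2$, where the sum is over nontrivial
characters $\chi_i$. So $C_I=0$ if $|I|=1$. The color $\sigma_{i+1}$ copies
$\sigma_i$ with probability $\tau^2$ and is uniform otherwise. Thus
$\EE\prod\chi_i(\sigma_i)>0$ whenever $\prod\chi_i$ is trivial. It follows that
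$C_I>0$ for $|I|\ne1$ and all integers $q\ge3$.

So nothing cancels when we collect the terms with the same product
$\prod_{i\in I}\tau_{H_i}^2$. Two different products have different absolute
values almost everywhere. Hence
\[
\frac1{2N}\ln\Big|\frac{\ch_{Y_N}}{\ch_{X_N}}\Big|\longrightarrow
\Theta=\max_{|I|\ne1}\sum_{i\in I}b_i
\]
almost everywhere. The left side is a difference of logarithmic potentials of
measures of bounded mass on $\overline D$. Such potentials form a precompact set
in $L^1_{\mathrm{loc}}$, so the Laplacians converge weakly to $\Delta\Theta$.
Since $f$ is $d$-local, we conclude that $\Lambda(\Theta)=0$.

Taking $k=2$ and $b_1=b_2=b$ gives $\Lambda(b^+)=0$ for every $b\in\mathcal C$. Now
let the $b_i$ be $a_0,a_1,a_1,\dots,a_r,a_r$ with $r\ge1$. The difference
$\sum b_i^+-\Theta$ vanishes unless exactly one $b_i$ is positive, and that one
must be $a_0$. In every case the difference equals
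$\min(a_0,-a_1,\dots,-a_r)^+$. \eop

\begin{lemma}\label{bump}
Suppose that two $d$-gadgets satisfy
$0<|\tau_{H_-}(q_0)|<1<|\tau_{H_+}(q_0)|\le\infty$. Then $f$ is harmonic near
$q_0$.
\end{lemma}

\pf The hypothesis is open, and isolated points are removable for continuous
harmonic functions. So we may assume that $q_0\notin\{0,1,2,3,4\}$ and that
$\tau_{H_+}(q_0)$ is finite. Let $\xi(q)\in\mathbb R^7$ list the values
$\ln|\tau_H(q)|$ for $H_+$, $H_-$, a single edge and $E_1,\dots,E_4$. Choose
linear forms $\ell_+,\ell_-$ with positive integer coefficients, and a narrow
closed cone $\Gamma$ around $\xi(q_0)$, such that $\ell_+>0>\ell_-$ and $\xi_1>0$
on $\Gamma\setminus\{0\}$. Below, homogeneous means positively homogeneous of
degree one.

\noindent\textbf{Claim 1.} If $\varphi$ is homogeneous, smooth away from $0$ and
supported in $\Gamma$, then $\Lambda(\varphi\circ\xi)=0$.

Let $\ell$ be a positive integer multiple of $\ell_+$, and let $g$ be the support
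function of a compact convex subset of the open positive orthant. Put
\[
v_g=\min(\ell,-g)^+=\max(0,\ell,\ell+g)-\max(0,\ell+g).
\]
If the convex set is a rational polytope, then $\Lambda(v_g\circ\xi)=0$ by Lemma
\ref{tent} and scaling. We get the same for every $g$ by approximation. Indeed,
let $\psi$ be convex and homogeneous with a bounded Lipschitz constant. Then
$\psi\circ\xi+\ln|P|$ is subharmonic with logarithmic growth, for a fixed
polynomial $P$ that vanishes to high order at the singularities of $\xi$. So the
measures $\Delta(v_g\circ\xi)$ have bounded total variation. They are supported in
the compact set $\{\ell\circ\xi\ge0\}$, and hence they converge weakly along the
approximation.

Now let $g_1=A\|\cdot\|+M\ell_-$ and $g_2=g_1+\varphi$. Choose $A$ large and then
$M$ large. Then $g_1$ and $g_2$ are support functions as above, and they are
negative on $\Gamma\setminus\{0\}$. Choose $\ell$ with $\ell\ge-g_1,-g_2$ on
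$\Gamma$. Then $v_{g_1}-v_{g_2}=\varphi$ everywhere, and the claim follows.

Put $\alpha=\Re q$, $\beta=|q|^2$ and $Q(z)=1-2\alpha z+\beta z^2$, and write
$Q_0$ for the polynomial of $q_0$. The vector
\[
\eta(q)=\big(\ln Q(1/j)\big)_{j=1}^4=\big(2\ln|1-q/j|\big)_{j=1}^4
\]
is a linear function of $\xi(q)$.

\noindent\textbf{Claim 2.} The direction $\eta/\|\eta\|$ is an immersion at $q_0$
as a function of $(\alpha,\beta)$. If a bounded sequence $q_n$ has directions
tending to that of $q_0$, then its only limit points are $q_0$ and
$\overline{q_0}$.

For $q\ne0$ and real $c,A,B$, consider the functions
\[
\ln Q-c\ln Q_0,\qquad c\ln Q_0+\frac{Az+Bz^2}{Q_0},\qquad\ln Q_0+Az+Bz^2
\]
of a real variable $z$. Each has a rational derivative, and the degree of its
numerator plus the number of its distinct real poles is at most $3$. By Rolle's
theorem, each has at most four real zeros unless its derivative vanishes
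identically. All three vanish at $0$. So, with the same exception, they cannot
vanish at all of $1,1/2,1/3,1/4$.

The first function shows that, for $q\notin\{0,\dots,4\}$, the vector $\eta(q)$ is
a multiple of $\eta(q_0)$ only if $q\in\{q_0,\overline{q_0}\}$. The second shows
that $\eta$, $\partial_\alpha\eta$ and $\partial_\beta\eta$ are linearly
independent at $q_0$. The third shows that $\eta(q_0)$ is not in the plane spanned
by $(1/j)_j$ and $(1/j^2)_j$, which contains all limiting directions as $q\to0$.
As $q\to j$, the direction tends to a coordinate axis. But $\eta(q_0)$ has at most
one zero coordinate, since $Q_0=1$ has at most one nonzero solution. This proves
the claim.

Let $\phi$ be smooth, invariant under conjugation and supported very near
$\{q_0,\overline{q_0}\}$. Then $\phi$ is a smooth function of $(\alpha,\beta)$. For
real $q_0$ this uses Whitney's theorem \cite{whitney} that a smooth even function
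of $y$ is a smooth function of $y^2$. By Claim 2 there is a homogeneous function
$\varphi_0$, smooth away from $0$, with $\varphi_0\circ\eta=\phi$ on the compact set
$\{|\tau_{H_+}|\ge1\}$, apart from finitely many points. Regard $\varphi_0$ as a
function on $\mathbb R^7$. Multiply it by a smooth cutoff that is constant on rays,
equals $1$ near $\xi(q_0)$, and is supported in the part of $\Gamma$ where
$\eta\ne0$. This gives a function $\varphi$ as in Claim 1 with
$\varphi\circ\xi=\phi$. Thus $\int f\Delta\phi=0$, and $f$ is harmonic near $q_0$ by
Weyl's lemma. \eop

\begin{lemma}\label{values}
Let $q_0$ be non-real with $|q_0-1|>1$ and $|q_0|<a=\lfloor d/6\rfloor$. Then the
values $\tau_H(q_0)$ of $d$-gadgets are dense in $\mathbb C$.
\end{lemma}

\pf Take the rooted tree of depth $L$ in which every inner node has $4$ children.
Replace each node by a clique $K_a$, and join adjacent cliques completely. The
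degrees are at most $6a-1$. Attach a pendant terminal to the root clique, and
choose one vertex, called a port, in each of the $4^L$ leaf cliques.

In a random proper coloring, the vertices of a clique are uniform among the colors
that its parent does not use. So the sum of $q\mathbf 1[\text{color is }1]-1$ over
a clique has conditional mean $\lambda=a/(a-q)$ times the same sum over its parent.
It follows that the function $\tau_H$ between the terminal and a port is
$\tau^2\lambda^{L-1}$.

Now take two copies of this graph. Join some pairs of corresponding ports by input
gadgets whose terminals have degree $1$, with values $u_i$. The result is a
$d$-gadget whose terminals have degree $1$. Its value is
\begin{equation}\label{amp}
\frac{\gamma_L\sum u_i+\cdots}{1+\cdots},\qquad\gamma_L=\tau^4\lambda^{2L-2}.
\end{equation}
The dots stand for polynomials in the $u_i$ without constant or linear terms.
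Their coefficients have poles only at integers $q$, because a chordal graph has
integer chromatic roots.

From now on $q=q_0$. We have $|\tau|<1$ and $|\lambda|>1/2$, so
$4^L|\gamma_L|\to\infty$. Fix a depth for which $\kappa=4^L\gamma_L$ has
$|\kappa|>1$. With all inputs equal to $u$, (\ref{amp}) becomes a rational map
$R(u)=\kappa u+O(u^2)$. By Poincar\'e's theorem \cite[Section 8]{milnor}, there is a
meromorphic function $\Phi(\zeta)=\zeta+O(\zeta^2)$ on $\mathbb C$ with
$\Phi(\kappa\zeta)=R(\Phi(\zeta))$. As $\Phi$ is not constant, its image is dense.

Along a subsequence of $n$, choose path lengths $l_n$ with
$\kappa^n\tau^{l_n}\to\zeta_0\ne0$. Use paths of lengths $l_n+m_i$ as the inputs of
(\ref{amp}), now with an arbitrary depth $L$. This gives gadgets with values $u_n$
such that
\[
\kappa^nu_n\to\zeta=\zeta_0\gamma_L\sum_i\tau^{m_i}.
\]
The sum has at most $4^L$ terms, and the $m_i\ge0$ are arbitrary. These numbers
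$\zeta$ are dense. Indeed, $\tau$ is not real, so finitely many of its powers span
the plane with positive coefficients. Also, as $L\to\infty$ we can choose $m=m(L)$
with $\gamma_L\tau^m\to0$ and $4^L|\gamma_L\tau^m|\to\infty$.

Write $u_n=\Phi(\zeta_n\kappa^{-n})$ with $\zeta_n\to\zeta$, and apply the
construction for $R$ to this gadget $n$ times. We get a $d$-gadget with value
$\Phi(\zeta_n)$, provided that no denominator in (\ref{amp}) vanishes on the way. This
holds for large $n$ if no $\Phi(\zeta\kappa^{-j})$ with $j\ge1$ is a zero of the
denominator, a condition that excludes only a discrete set of $\zeta$. Since
$\Phi(\zeta_n)\to\Phi(\zeta)$, the lemma follows. \eop

\again{sharp}{Let $d\ge8$ and let $f:\mathbb C\to\mathbb C$ be continuous and
$d$-local. Then $f(z)+f(\overline z)$ is harmonic on
$\{z:|z|<\lfloor d/6\rfloor,\ |z-1|>1\}\setminus(-\infty,0]$.}

\pf At non-real points, combine Lemmas \ref{bump} and \ref{values}. A real point
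$q_0$ of the region is larger than $2$. There we apply Lemma \ref{bump} with a single
edge as $H_-$ and with $H_+=E_j$, where $j=\lceil q_0\rceil$. \eop

\again{main}{A continuous function $f:\mathbb C\to\mathbb C$ is local if and only if
$f(z)+f(\overline z)$ is harmonic on $\mathbb C\setminus(-\infty,0]$.}

\pf The condition is sufficient by Theorem \ref{slit}. Let $f$ be local, so that we
may use gadgets of any degree. By Theorem \ref{sharp}, $f$ is harmonic outside
$(-\infty,0]\cup\{|z-1|\le1\}$.

Let $q_0$ be non-real with $|q_0-1|\le1$. For a gadget $H$ put
\[
y_H=\frac{1+(q-1)\tau_H}{1-\tau_H}.
\]
This is the ratio of the numbers of colorings with two prescribed equal and two
prescribed different colors at the terminals. Form $H^*$ by adding two adjacent
vertices that are joined to all of $H$. Then
\[
y_{H^*}(q)=\frac{q-1}{q-3}\,y_H(q-2).
\]
Lemma \ref{values} applies at $q_0-2$ for large $d$, so the values $\tau_{H^*}(q_0)$
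are dense. By Lemma \ref{bump}, $f$ is harmonic near $q_0$. Hence $\Delta f$ is
supported on $(-\infty,2]$, and it remains to exclude $(0,2]$.

There is a distribution $\rho\in H^{-1}_{\mathrm{loc}}(\mathbb R)$ such that
$\int f\Delta\phi=\langle\rho,\phi|_{\mathbb R}\rangle$ for all test functions $\phi$.
To see this, fix a bounded interval. In the upper half-plane, subtract from $f$ the
Poisson integral of a compactly supported continuous function that agrees with $f$
on the interval. The difference extends harmonically across the interval by
reflection, and the normal derivative of the Poisson integral lies in $H^{-1}$. Since
$f$ is symmetric, $\rho$ is twice its normal derivative.

Let $\ell$ be an integer combination of the functions
\[
-\ln|1-q/j|=\ln|\tau_{E_j}|-\ln|\tau|\qquad(j\ge3).
\]
Write $\ell=b-b'$, where $b$ and $b'$ are nonnegative integer combinations of
$\ln|\tau|$ and the $\ln|\tau_{E_j}|$, and both involve $\ln|\tau_{E_3}|$. Then $b$ and
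$b'$ are negative on $(-\infty,0)$, positive on $(0,2]$ and smooth near $0$. So
$v=b^+-(b')^+$ has compact support, vanishes near $(-\infty,0)$, equals $\ell$ near
$(0,2]$, and is Lipschitz near $0$. Lemma \ref{tent} gives $\Lambda(v)=0$.

Now mollify $v$. The values of $\Lambda$ converge because $f$ is continuous. Near
$(-\infty,2]$, the restrictions to the real line converge weakly in $H^1$. Therefore
\[
\langle\rho,\ell\,\mathbf 1_{x>0}\rangle=0.
\]
The derivatives $1/(j-x)$ with $j\ge3$ span a dense subspace of $C[0,5/2]$. Indeed, the
Cauchy transform of a measure that annihilates them is analytic at infinity and
vanishes at all large integers, so it is zero. Hence real combinations of the
functions $\ell$ approximate in $C^1[0,5/2]$ every smooth function supported in
$(0,5/2)$. Thus $\rho$ vanishes on $(0,5/2)$, and $f$ is harmonic on
$\mathbb C\setminus(-\infty,0]$. \eop

\begin{thebibliography}{99}
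\bibitem{ah} M. Ab\'ert and T. Hubai, Benjamini-Schramm convergence and the
distribution of chromatic roots for sparse graphs, Combinatorica 35 (2015),
arXiv:1201.3861.
\bibitem{akv} N. Anari, F. Koehler and T.-D. Vuong, Trickle-down in localization
schemes and applications, arXiv:2407.16104.
\bibitem{bbc} F. Bencs, M. Borb\'enyi and P. Csikv\'ari, Random cluster model on
locally tree-like graphs for all non-negative $q,w$, arXiv:2612.19358.
\bibitem{bc} F. Bencs and P. Csikv\'ari, Evaluations of Tutte polynomials of regular
graphs, arXiv:2105.06798.
\bibitem{bhr} F. Bencs, J. Huijben and G. Regts, On the location of chromatic zeros of
series-parallel graphs, Electron. J. Combin. 30 (2023).
\bibitem{br} F. Bencs and G. Regts, Improved bounds on the zeros of the chromatic
polynomial of graphs and claw-free graphs, arXiv:2505.04366.
\bibitem{bs} I. Benjamini and O. Schramm, Recurrence of distributional limits of finite
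planar graphs, Electron. J. Probab. 6 (2001).
\bibitem{bh} P. Br\"and\'en and J. Huh, Lorentzian polynomials, Ann. of Math. 192 (2020).
\bibitem{ce} Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing
bounds for Markov chains, arXiv:2203.04163.
\bibitem{clv} Z. Chen, K. Liu and E. Vigoda, Optimal mixing of Glauber dynamics: entropy
factorization via high-dimensional expansion, STOC 2021.
\bibitem{cf} P. Csikv\'ari and P. E. Frenkel, Benjamini-Schramm continuity of root
moments of graph polynomials, European J. Combin. 52 (2016), arXiv:1204.0463.
\bibitem{milnor} J. Milnor, Dynamics in One Complex Variable, third edition, Princeton
University Press, 2006.
\bibitem{sokal} A. D. Sokal, Bounds on the complex zeros of (di)chromatic polynomials and
Potts-model partition functions, Combin. Probab. Comput. 10 (2001).
\bibitem{dense} A. D. Sokal, Chromatic roots are dense in the whole complex plane,
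Combin. Probab. Comput. 13 (2004).
\bibitem{whitney} H. Whitney, Differentiable even functions, Duke Math. J. 10 (1943).
\end{thebibliography}

\end{document}
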